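\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\addr}{addr}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\child}{child}
\setlist{itemsep=1pt,topsep=3pt}

\title{Strict Self-Assembly of Discrete Self-Similar Fractals is Undecidable in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Hader and Patitz showed that some discrete self-similar fractals (DSSFs) strictly self-assemble in the abstract Tile-Assembly Model (aTAM). They stated a polynomial time characterization of the planar ones in terms of \emph{bandwidth}, and asked for a characterization in $\Z^3$. We prove that no computable characterization exists: for every $d\ge3$, it is undecidable whether a connected generator in $\Z^d$ yields a DSSF that strictly self-assembles. The proof rests on a new sufficient condition for strict self-assembly, a \emph{two-lane decomposition}, which applies in every dimension and covers the Menger sponge. It also covers a connected $5\times7$ generator all of whose iterates have bandwidth one. The bandwidth condition is therefore not necessary even in the plane, contrary to the stated characterization.
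\end{abstract}

\section{Introduction}

In Winfree's abstract Tile-Assembly Model (aTAM) \cite{Win}, tiles stick to a growing assembly one at a time and in no prescribed order. The model is Turing universal. However, a computation needs room, and a system which \emph{strictly} self-assembles a shape has no room outside that shape. Discrete self-similar fractals (DSSFs), obtained by substituting a finite generator into itself forever, have long been the test case for this constraint.

For many years the results were negative. They covered the Sierpi\'nski triangle \cite{LLS} and then wider families of fractals with narrow passages \cite{PS,FS,HOPS}. Positive results used stronger models, a line of work which continues \cite{Haun,BDPS}. Becker, Hader and Patitz \cite{BHP} (see also \cite{Bec}) then gave the first DSSFs which strictly self-assemble in the aTAM. Their main theorem states that a planar DSSF does so exactly when some iterate of its generator has bandwidth at least two both horizontally and vertically, and that this can be tested in polynomial time. They leave $\Z^3$ open, remarking that uncomputability often appears in the third dimension.

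In this paper we settle the question in every dimension $d\ge3$: the problem is undecidable. This holds for connected generators, so the difficulty does not come from deciding whether the fractal is connected. We also extend the positive half of their theorem to all dimensions, and to generators which must be treated as several separate pieces. This extension shows that the negative half, Theorem~8 of \cite{BHP}, is false as stated. We do not obtain a corrected characterization in the plane, and that problem is open again.

Several of our tools have earlier sources. The positive result develops the self-describing circuits of \cite{BHP}, including their idea of splitting the message of a large block among the wires of smaller ones. It belongs to the tradition of hierarchical and fixed-point tilings \cite{GS,DRS}. Our routing uses chains of connected sets like the path-of-sets systems of \cite{CC}. Xiao \cite{Xiao} studied fractal squares through graphs on the components of a generator, and Drozdov and Tetenov \cite{DT} showed that components of fractal cubes behave quite differently from planar ones. Our reduction starts from a theorem of Bartholdi and Mitrofanov on self-similar groups \cite{BM}, and encodes the group by a voltage graph \cite{GT}. Like the arguments of \cite{LLS,PS,HOPS}, our impossibility proof replays the growth from one glue in a second place.

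\section{Overview of the Concepts}

\subsection{The abstract Tile Assembly Model}

We view $\Z^d$ as the grid graph with unit vectors $e_1,\dots,e_d$, and call its vertices \emph{cells}. A tile type has a \emph{glue} on each of its $2d$ faces, consisting of a label and a non-negative integer strength. Abutting equal glues bind with that strength. A \emph{tile-assembly system} (TAS) consists of a finite set of tile types, a finite stable seed assembly and a temperature $\tau\ge1$. A tile may attach at an empty cell if it binds with total strength at least $\tau$.

An assembly is \emph{producible} if it results from the seed by a finite or infinite sequence of attachments, and \emph{terminal} if no tile can attach to it. Attaching further tiles to a producible assembly gives a producible assembly, and every producible assembly extends to a terminal one (see \cite[Section~8]{BHP} for the reordering of infinite sequences). A TAS is \emph{directed} if it produces only one terminal assembly. It \emph{strictly self-assembles} $X\subseteq\Z^d$ if every terminal assembly it produces has domain $X$.

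\subsection{Discrete Self-Similar Fractal Shapes}

A \emph{generator} is a finite set $G\subset\N^d$ containing $0$, with bounding box $\prod_i\{0,\dots,b_i-1\}$, where each $b_i\ge2$. With $B=\operatorname{diag}(b_1,\dots,b_d)$, put
\[ G^0=\{0\},\qquad G^{k+1}=BG^k+G,\qquad G^\infty=\bigcup_k G^k. \]
Each cell $z\in G^\infty$ is uniquely $\sum_k B^kz_k$ with \emph{digits} $z_k\in G$. The \emph{$k$-block} of $z$ consists of the cells which share its digits $z_k,z_{k+1},\dots$, and is a translate of $G^k$. A \emph{port} in direction $i$ is a pair $(g,g')$ of cells of $G$ with $g'=g-(b_i-1)e_i$. Neighboring copies of $G$ touch exactly at the ports.

In the plane, let $G^+$ consist of $G$ and the cells adjacent to it in its four neighboring copies. The \emph{bandwidth} $G[E\leftrightarrow W]$ is the largest number of disjoint paths in $G^+$ from the western copy to the eastern one \cite{BHP}. Throughout, disjoint means vertex-disjoint.

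\subsection{Pieces, Links and Channels}

We will cut each block into several pieces and record which pieces of neighboring blocks touch.

\begin{definition}[Link system]
A \emph{link system} is a finite set $A$ of \emph{pieces} with a binary relation $\to_i$ for each direction $i$. An instance $a\to_i a'$ is a \emph{link}. For $Y\subseteq\Z^d$, the graph $Y\otimes A$ has vertex set $Y\times A$, and joins $(z,a)$ to $(z+e_i,a')$ whenever $a\to_i a'$. The \emph{sides} of $a$ are the edges of $\Z^d\otimes A$ at $(0,a)$.

A \emph{realization} of $A$ in $G^k$ is a partition of $G^k$ into non-empty connected sets $P_a$, $a\in A$, such that $P_a$ is adjacent to $P_{a'}+b_i^ke_i$ for every link $a\to_i a'$.
\end{definition}

In the next definition, piece $a$ of the sub-block at $g$ is part of piece $\delta(g,a)$ of the whole block.

\begin{definition}[Two-lane decomposition]
A \emph{two-lane decomposition} of $G$ consists of a link system $A$ with a realization in some $G^k$, and a map $\delta:G\times A\to A$, with the following properties.
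\begin{enumerate}[label=(L\arabic*)]
\item For each $a$, the subgraph $H_a$ of $G\otimes A$ induced by $\delta^{-1}(a)$ is non-empty and connected.
\item Each link $a\to_i a'$ is assigned two disjoint edges of $\Z^d\otimes A$ between $H_a$ and $H_{a'}+b_ie_i$, called its \emph{channels}. Thus each side of $a$ has two channel ends in $H_a$.
\item For any two distinct sides of $a$, two disjoint paths of $H_a$ join the channel ends of one to those of the other.
\item Some iterate of $\delta(0,\cdot)$ is constant.
\end{enumerate}
\end{definition}

\section{Overview of our Results}

\subsection{Two lanes are sufficient in every dimension}

\begin{theorem}\label{thm:lanes}
If a generator $G\subset\N^d$ has a two-lane decomposition, then $G^\infty$ is strictly self-assembled by a directed TAS at temperature $2$ with a one-tile seed.
\end{theorem}

Condition (L3) has a convenient test.

\begin{lemma}\label{lem:core}
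Suppose that $H_a$ has a $2$-connected subgraph $C$, and that the two channel ends of each side of $a$ are joined to $C$ by two disjoint paths. Then (L3) holds for $a$.
\end{lemma}
\begin{proof}
Deleting one vertex leaves the rest of $C$ connected and leaves one path of each side intact. Apply Menger's theorem.
\end{proof}

Taking a single piece, realized in $G^0$, gives the following.

\begin{corollary}
If $G\subset\N^d$ is $2$-connected and has at least two ports in each direction, then $G^\infty$ strictly self-assembles. In particular, the discrete Menger sponge does.
\end{corollary}

\subsection{Bandwidth two is not necessary in the plane}

\begin{theorem}\label{thm:plane}
There is a connected generator $G\subset\N^2$ such that $G^k[E\leftrightarrow W]=1$ for all $k\ge1$, and $G^\infty\neq\N^2$ strictly self-assembles.
\end{theorem}

The example has two pieces, one on each side of the bottleneck. Information travels around the bottleneck through the neighboring blocks.

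\subsection{There is no computable characterization in three dimensions}

\begin{theorem}\label{thm:main}
For every $d\ge3$, no algorithm can distinguish the following two cases, given a connected generator $G\subset\N^d$ with a cubical bounding box and with $G^\infty$ connected.
\begin{enumerate}
\item A directed TAS at temperature $2$ with a one-tile seed strictly self-assembles $G^\infty$.
\item No TAS, whatever its temperature and finite seed, strictly self-assembles $G^\infty$.
\end{enumerate}
\end{theorem}

We build $G$ from an element $t$ of a group acting on words. The blocks of $G^\infty$ split into interlaced \emph{sheets} indexed by words, and following a wire of $G$ permutes the sheets by a group element. Some closed wires apply $t$. If $t$ moves any word, two sheets merge. This merger spreads until finitely many sheets remain, and they form a two-lane decomposition. If $t$ moves no word, the sheets meet only at isolated edges, and no TAS can fill the fractal through those edges.

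Theorems \ref{thm:lanes} and \ref{thm:plane} are proved in Sections \ref{sec:circuit} and \ref{sec:plane}. Theorem \ref{thm:main} occupies Sections \ref{sec:gen} to \ref{sec:neg}.

\section{A Self-Describing Circuit for a Two-Lane Decomposition}\label{sec:circuit}

Fix a two-lane decomposition, and let $\Delta\ge2$ bound the number of sides of a piece. We build a circuit on $\X=G^\infty\otimes A$ in which every gate learns its identity from its inputs, and then compile it into tiles.

\subsection{Lanes and legs}

The \emph{expansion} of a vertex $(z,a)$ is $H_a+Bz$. Distinct vertices have disjoint expansions, and each edge has two channels between the expansions of its ends. Iterating $r$ times gives the \emph{$r$-expansion} $H_a^r+B^rz$ of a vertex, and $2^r$ disjoint \emph{$r$-channels} for each edge. The graphs $H_a^r$ are connected and partition $G^r\times A$.

Let $a_*$ be the constant value in (L4), and put $o=(0,a_*)$. Since $\delta(0,a_*)=a_*$, the graphs $H^r_{a_*}$ increase with $r$. By (L4) their union is $\X$.

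\begin{lemma}\label{lem:lanes}
For every path $v_0\dots v_s$ of $\Z^d\otimes A$ with $s\ge1$, there are $2^r$ disjoint paths, called \emph{lanes}, which begin with the $r$-channels of its first edge, cross the $r$-expansions of $v_1,\dots,v_{s-1}$ in order, and end with the $r$-channels of its last edge.
\end{lemma}
\begin{proof}
For $r=1$, concatenate channels and the paths given by (L3). For $r>1$, apply the statement for $r-1$ to each of these two lanes.
\end{proof}

\begin{lemma}\label{lem:legs}
For every $L\ge1$ there are $r_1$ and a choice of one $r_1$-channel for each link with the following property. Each $H_a^{r_1}$ contains a connected \emph{body} and one \emph{leg} for each side of $a$, all pairwise disjoint. A leg is a path of $L$ vertices which starts at the chosen channel of its side and ends next to the body. The body of $H_{a_*}^{r_1}$ contains $o$.
\end{lemma}
\begin{proof}
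Take $k$ large and pick a vertex $h_a$ in each $H_a^k$, with $h_{a_*}=o$. Choose a $k$-channel for each link so that all their ends, viewed in $G^k\times A$, differ from one another and from the $h_a$. A greedy choice works, because each link has $2^k$ disjoint channels and the two ends of a channel lie on opposite faces.

Fix $a$. For each side $s$, let $z_s$ be its channel end and $Q_s$ a path from $z_s$ to $h_a$ in $H_a^k$. Expand $k'$ more times, where $2^{k'}>\Delta^{L+1}$, and put $r_1=k+k'$. Choose any $k'$-channel of each chosen channel, and let $y_s$ be its end in the expansion of $z_s$.

Let $Z$ be the set of vertices of $H_a^{r_1}$ at distance less than $L$ from some $y_s$. Then $|Z|\le\Delta^{L+1}$, so some lane $Q'_s$ of $Q_s$ avoids $Z$. Join $y_s$ to the first vertex of $Q'_s$ by a path inside the expansion of $z_s$. This path has more than $L$ vertices, and its first $L$ vertices form the leg. The body consists of the rest of these paths, the lanes $Q'_s$ and the expansion of $h_a$. It is connected. The legs lie in $Z$ and in the expansions of the distinct vertices $z_s\ne h_a$, which gives the required disjointness.
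\end{proof}

Choose $r_2$ so that $n=2^{r_2}\ge8\Delta$ and $H_{a_*}^{r_2}$ contains all neighbors of $o$ in $\X$. Apply Lemma~\ref{lem:legs} with $L=n(n+1)+1$, and put $r=r_1+r_2$. The \emph{bus} of a link consists of the $n$ $r_2$-channels of its chosen channel, numbered from $0$ once and for all. A vertex $v=(B^rz+g,a')$ of $\X$ with $(g,a')\in H_a^r$ has \emph{position} $\pos(v)=(g,a')$ and \emph{parent} $\pi(v)=(z,a)\in\X$.

\subsection{Gates and macro-gates}

A \emph{message} has four slots, numbered $0$ to $3$. A \emph{gate} for a piece $a$ has one or two input sides and a disjoint set of output sides. Its \emph{address} is the value in slot $0$ of its first input. Its \emph{sources} are the address and slots $1,2,3$ of each input. For every slot of every output, the gate specifies a source and an operation to apply to it. The operations are \emph{copy} and the symbols $\sib_y$ and $\child_y$, where $y$ is a position. We interpret these symbols later. We impose one restriction:
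\begin{quote}
in a gate with two inputs, at most one output uses a source other than the address.
\end{quote}
Call this output the \emph{main} output. In all other gates with outputs, choose a main output arbitrarily.

We add a single gate $\theta_*$ with no inputs, whose address is supplied from outside. It is a gate for $a_*$ with an output to each neighbor $y$ of $o$ in $\X$. That output carries $\sib_y$ of the address in slot $0$, and copies of the address in the other slots. The set $\Theta$ of all gates is finite. A \emph{circuit} assigns gates to vertices so that inputs and outputs match along edges, which we then call \emph{arcs}.

A bus \emph{represents} a message if, for $q=0,1,2,3$, slot $1$ of its channel $q$ holds slot $q$ of the message.

\begin{lemma}\label{lem:macro}
For each gate $\theta$ for $a$, there is an acyclic circuit $y\mapsto\kappa(\theta,y)$ on $H_a^r$ whose external inputs and outputs are the buses of the inputs and outputs of $\theta$. It has the following properties, however $\sib$ and $\child$ are interpreted.
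\begin{enumerate}[label=(K\arabic*)]
\item $\kappa(\theta,y)=\theta_*$ if and only if $\theta=\theta_*$ and $y=o$.
\item Slot $0$ of an internal arc with head $y$ is $\sib_y$ of the address of its tail.
\item Give $\theta$ input messages which agree in slot $0$, and suppose that the input buses represent them. If $\theta=\theta_*$, give $\theta$ and $o$ the same address. Then each output bus represents the corresponding output message of $\theta$. If that message has $\lambda$ in slot $0$, every channel of the bus has $\child_y(\lambda)$ in slot $0$, where $y$ is the position of its head.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the body and legs $r_2$ times. Each leg becomes a chain of $L$ connected \emph{chambers}, crossed by $n$ lanes which join the bus to the body. Direct the lanes towards the body in an input leg and away from it in an output leg. Slot $0$ of internal arcs is set by (K2). Along a path the other slots are copied unless we say otherwise, and a slot left unspecified receives the address.

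\emph{The body.} Suppose that $\theta$ has both inputs and outputs. Give each input a supply of $4\Delta$, so that the total supply $M$ is at most $n$. Give each output other than the main one a demand of $4$, and give the main output the remainder of $M$.

For an input with supply $x$ and an output with demand $x'$, Lemma~\ref{lem:lanes} gives $n$ disjoint lanes through the body from one leg to the other. Send flow $xx'/(nM)$ along each. Summed over all pairs, this meets the supplies and demands and puts at most $M/n\le1$ through each vertex. By integrality of flows, disjoint paths through the body meet the same supplies and demands.

At most $4(\Delta-2)$ of these paths miss the main output, so the main output receives at least four from each input. The address is available at both inputs. By the restriction on gates, we can therefore assign to each slot of each output its own path, coming from an input where its source is available. Keep only the assigned paths. Each will carry the value of its source in slot $1$.

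If $\theta=\theta_*$, use instead a breadth-first spanning tree of the body rooted at $o$. It carries the address of $o$ in slot $1$ and feeds four lanes of each output leg. All neighbors of $o$ are its children, so the gate at $o$ is $\theta_*$.

\emph{Broadcasts.} A \emph{rung} is a path within a chamber which joins two lanes and otherwise avoids all lanes. Since a chamber is connected, it has a rung leaving any given non-empty proper set of lanes.

A \emph{broadcast} uses $n+1$ consecutive chambers. In the first, one lane applies an operation to its slot $1$ and writes the result in slot $2$. In each of the next $n-1$, a single rung takes this value from a lane which has it to a lane which does not, and that lane writes it in slot $2$. In the last, one chosen lane saves slot $2$ in slot $3$. Slot $1$ of the lanes is left untouched. A leg has room for $n$ broadcasts and one final chamber, where every lane moves slot $3$ to slot $1$.

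\emph{The legs.} In an input leg, use one broadcast for each assigned path, to copy the value of its source to the lane which feeds it. The other lanes stop at the end of the leg.

In an output leg, four lanes are fed by the body. Every other lane begins where the first broadcast reaches it. For $q=3,2,1,0$ in this order, a broadcast applies the operation of $\theta$ for slot $q$ to its source, and the lane ending in channel $q$ saves the result. The last value broadcast is $\lambda$, so every lane has $\lambda$ in slot $2$. The last vertex of each lane writes $\child_y$ of slot $2$ in slot $0$ of its channel. This proves (K3).

\emph{The remaining vertices.} As $H_a^r$ is connected, we can attach all unused vertices by a forest directed away from the used ones. These arcs use only the address.

Only the end of a rung can have two inputs. Its outputs are the continuation of its lane and possibly arcs of the forest, so it obeys the restriction on gates. The circuit is acyclic because it runs from input legs through the body to output legs, lanes cross the chambers in order, and each chamber has at most one rung.
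\end{proof}

\subsection{The fixed point}

Slots now take values in the finite set $\Theta\times(G^r\times A)$, and we put
\[ \sib_y(\theta,x)=(\theta,y),\qquad \child_y(\theta,x)=(\kappa(\theta,x),y). \]
This is not circular, since $\Theta$ and $\kappa$ involve only the names of the operations. Every vertex reaches $o$ by taking parents. Hence we may define
\[ \theta(o)=\theta_*,\qquad \theta(v)=\kappa(\theta(\pi v),\pos v),\qquad \addr(v)=(\theta(\pi v),\pos v). \]
The first two equations are consistent by (K1). Note that $\addr(v)$ determines $\theta(v)$.

\begin{lemma}\label{lem:fix}
The gates $\theta(v)$ form an acyclic circuit on $\X$ in which each vertex has finitely many ancestors. If $o$ is given the address $\addr(o)$, then each arc with head $v$ carries $\addr(v)$ in slot $0$.
\end{lemma}
\begin{proof}
Let $\X_k=\pi^{-k}(o)$. These finite sets increase to $\X$. We show by induction that the gates on $\X_k$ form an acyclic circuit without external inputs, and that each of their outputs meets a matching input at some $v\in\X$ and carries $\addr(v)$ in slot $0$. For $k=0$ this follows from (K1) and (K2), as the neighbors of $o$ have parent $o$.

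The circuit on $\X_{k+1}$ arises from that on $\X_k$ by replacing gates with the circuits of Lemma~\ref{lem:macro}. So it is acyclic and its outputs match. Apply (K3) to the vertices of $\X_k$ in topological order; their inputs agree in slot $0$ by induction. It follows that the bus of each arc represents the message on that arc.

A channel with head $v$ therefore has in slot $0$ the value
\[ \child_{\pos v}(\addr(\pi v))=(\theta(\pi v),\pos v)=\addr(v). \]
For an internal arc from $u$ to $v$ we have $\sib_{\pos v}(\addr(u))=\addr(v)$. The claim for these arcs follows from (K2), again in topological order.
\end{proof}

\subsection{From the circuit to tiles}

The last step follows the compilation of circuits in \cite[Theorem~3]{BHP}.

\begin{proof}[Proof of Theorem \ref{thm:lanes}]
Fix a realization $(P_a)$ in $G^k$, a spanning tree of each $P_a$, and an adjacent pair of cells for each link. The sets $B^kz+P_a$, for $v=(z,a)\in\X$, partition $G^\infty$. Each arc of the circuit gives an arc between the chosen cells.

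Orient the tree of $v$ in a way that depends only on $\theta(v)$. With at most one input, orient it away from the input cell, or from any cell if there is no input. With two inputs, let $\mu$ be the median in the tree of the two input cells and the main output cell, or an input cell if there is no output. Orient the paths from the input cells towards $\mu$, and all other edges away from these paths. Each output is then reached by an input, and the main output by all inputs. We obtain an acyclic digraph on $G^\infty$ with one source and in-degrees at most two, in which every cell has finitely many ancestors.

Label an arc whose head lies in the set of $v$ with its direction, the place of its head in $G^k$, the value $\addr(v)$, and the messages on those inputs of $v$ which reach it. There are finitely many labels, and a label determines the in-degree of its head. The labels entering a cell determine the arcs leaving it and their labels. For an arc leaving the set of $v$, this holds because its message can be computed there and, by Lemma~\ref{lem:fix}, contains the next address.

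Turn each label into a glue of strength $2$ or $1$ according as the head has in-degree $1$ or $2$. Give each cell the tile with these glues on its arcs and strength $0$ elsewhere. Take the tile types which occur, with the source as seed.

By induction, every finite producible assembly is a part of this tiling which is closed under ancestors. Indeed, the glues facing an empty cell belong to arcs entering it, so an attachment needs all of them. As labels record directions, they are exactly the entering glues of the attaching tile, which is therefore the intended one. Finally, if a cell of $G^\infty$ is empty, then some empty cell has all its predecessors present, and the assembly is not terminal.
\end{proof}

\section{A Planar Generator of Bandwidth One}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $G$ consist of the $27$ lettered cells below. It is connected.
\[
\begin{array}{c|ccccc}
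6&\pL&\pL&\pL&\cdot&\pR\\
5&\pL&\pL&\pL&\cdot&\pR\\
4&\pL&\pL&\cdot&\cdot&\pR\\
3&\pL&\pL&s&\pR&\pR\\
2&\pL&\cdot&\cdot&\pR&\pR\\
1&\pL&\cdot&\pR&\pR&\pR\\
0&\pL&\cdot&\pR&\pR&\pR\\\hline
&0&1&2&3&4
\end{array}
\]

\emph{Bandwidth.} The cell $s$ separates the cells marked $\pL$ from those marked $\pR$, and it has no vertical neighbor. So a walk across $G^k$ from west to east crosses the copy of $G^{k-1}$ at $s$ from west to east. By induction it visits the central cell, whose $k$ digits all equal $s$. A west--east path in $(G^k)^+$ gives such a walk when each outer cell is replaced by its neighbor in $G^k$. The central cell is not on the border, so the path itself contains it. Hence $G^k[E\leftrightarrow W]=1$.

\emph{The decomposition.} Take $A=\{\pL,\pR\}$ with the links
\[ \pR\to_1\pL,\qquad \pL\to_2\pL,\qquad \pL\to_2\pR,\qquad \pR\to_2\pR. \]
The marking realizes $A$ in $G$, with $s$ added to $P_\pL$. Let $\delta(g,a)$ be the mark of $g$ if $g\ne s$, and let $\delta(s,a)=a$. Then (L4) holds.

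Write $l_{xy}$ and $r_{xy}$ for the vertices $((x,y),\pL)$ and $((x,y),\pR)$. The edges of $G\otimes A$ have the forms
\[ r_{xy}\,l_{x+1,y},\qquad l_{xy}\,l_{x,y+1},\qquad l_{xy}\,r_{x,y+1},\qquad r_{xy}\,r_{x,y+1}. \]
The channels of $\pR\to_1\pL$ join $r_{4y}$ to $l_{0y}$ in the next copy, for $y=1,5$. The channels of the three vertical links join $l_{x6}$ to $l_{x0}$ and $r_{x6}$ to $r_{x0}$ in the copy above, for $x=0,2,4$ respectively. This gives (L2).

A half-turn which also exchanges $\pL$ and $\pR$ preserves the links, $\delta$ and the channels. So it suffices to check (L1) and (L3) for $H_\pL$. The vertices over a vertical segment of at least two cells form a connected graph. The three vertical segments marked $\pL$ are joined by horizontal edges, and $l_{23}$ is adjacent to $r_{13}$. This gives (L1).

For (L3), consider the cycle
\[ l_{00}\,l_{01}\,l_{02}\,l_{03}\,l_{04}\,l_{05}\,r_{06}\,l_{16}\,l_{15}\,r_{16}\,l_{26}\,l_{25}\,r_{15}\,l_{14}\,r_{04}\,r_{03}\,r_{02}\,r_{01}\,l_{00}. \]
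The four sides of $\pL$ have channel ends $\{l_{01},l_{05}\}$, $\{l_{00},r_{00}\}$, $\{l_{06},r_{06}\}$ and $\{l_{26},r_{26}\}$. All lie on the cycle except $r_{00}$, $l_{06}$ and $r_{26}$, which are adjacent to $r_{01}$, $l_{05}$ and $l_{25}$ respectively. Lemma~\ref{lem:core} and Theorem~\ref{thm:lanes} apply.
\end{proof}

The proof of Theorem~8 in \cite{BHP} strings the one-cell cuts of vertically adjacent blocks into one long, sparse cut. In our example these cuts do not line up: column $2$ joins the left part of a $k$-block to the right part of the block above by $3^{k-1}$ edges. The example does not affect the constructions of \cite{BHP} or their Tree Pump Theorem.

\section{From a Self-Similar Group to a Generator}\label{sec:gen}

\subsection{The word problem}

Let $F$ be a free group of finite rank and $\Sigma$ a finite alphabet. A \emph{recursion} assigns to each free generator $f$ a permutation $c\mapsto cf$ of $\Sigma$ and \emph{sections} $f|_c\in F$ for $c\in\Sigma$. These extend to all of $F$ by $(ff')|_c=f|_c\,f'|_{cf}$. The rule
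\[ (cw)f=(cf)\,(w\,f|_c) \]
defines a right action of $F$ on $\Sigma^*$ which preserves lengths and prefixes. Call $t\in F$ \emph{trivial} if it fixes every word.

\begin{theorem}[Bartholdi and Mitrofanov {\cite[Theorem A]{BM}}]\label{thm:bm}
No algorithm decides, given a recursion and $t\in F$, whether $t$ is trivial.
\end{theorem}

We prepare an instance in two ways, neither of which changes the answer. First, add at least $20$ letters which every free generator fixes with section $1$, so that $\Sigma=\Z/p$ for a prime $p$ and the new letters are consecutive. Second, add a free generator $\rho$ with
\[ c\rho=c+1,\qquad \rho|_{p-1}=\rho^{p+1},\qquad \rho|_c=1\quad(c\ne p-1). \]
Then $\rho^p$ fixes every letter and has all sections equal to $\rho^{p+1}$. Since $p+1$ is prime to $p$, induction shows that $\rho$ acts on $\Sigma^k$ as a single cycle of length $p^k$.

Call two letters \emph{far} if no element of $F$ of length at most $4$ sends one to the other. No element of length at most $8$ sends an old letter to a middle new letter. Fix two such letters. They are far from each other, and every letter is far from at least one of them.

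\subsection{Sheets}

List the free generators and their inverses as $f_1,\dots,f_q$, and put $m=2q+2$. Define $\varphi:\Z/m\to F$ by $\varphi(j)=f_j^{-1}$ for $1\le j\le q$, and $\varphi(j)=1$ otherwise. Make $\Omega=\Z/m\cup\{*\}$ a link system, with a label in $F$ on each link:
\begin{itemize}
\item in direction $2$, the links $j\to j+1$ with label $\varphi(j)^{-1}\varphi(j+1)$, and $-1\to *$ with label $1$;
\item in direction $3$, the single link $*\to*$ with label $1$;
\item in every other direction, all links $\omega\to\omega'$, with label $1$.
\end{itemize}
This lets a single direction store all the generators of $F$.

A \emph{sheet} of depth $k$ is an element of $\tilde A_k=\Omega\times\Sigma^k$. These form a link system: each link $\omega\to_i\omega'$ with label $f$ gives the links $(\omega,w)\to_i(\omega',wf)$. The elements of $\Omega\times\Sigma$ are called \emph{classes}.

\subsection{The network}

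We first describe $G$ as a graph. It has two \emph{hubs} $(\omega,c,h)$, $h\in\{0,1\}$, for each class $(\omega,c)$. Its edges are directed \emph{wires}, each spelling a word in the $f_j$.
\begin{itemize}
\item For each link $\omega\to_i\omega'$ with label $f$, and all $c$ and $h$, a \emph{port wire} for direction $i$ runs from $(\omega,c,h)$ to $(\omega',cf,h)$ and spells $f|_c$.
\item Each hub has a \emph{test loop} spelling $t$.
\item Let $R\ge p+1$ bound the lengths of the words above. Each hub has a dead-end wire spelling an unreduced word whose prefixes represent exactly the elements of length at most $R$.
\item A \emph{tie}, spelling the empty word, joins the two hubs of each class.
\item \emph{Bridges}, spelling the empty word, join hubs with $h=0$ and form a spanning tree on the classes. The \emph{main bridge} runs from class $(0,0)$ to class $(*,0)$. Every other bridge joins two classes with far letters, either both in $\Z/m\times\Sigma$ or both in $\{*\}\times\Sigma$.
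\end{itemize}
The spanning tree exists by the property of the two letters fixed above.

\subsection{The generator}

Fix $d\ge3$. For a large multiple $b$ of $m$, regard $\{0,\dots,b-1\}^d$ as a torus. A \emph{node} is a cell whose coordinates are multiples of $m$, and a \emph{segment} is a straight path of $m$ steps between two nodes. Replace each hub by a tree so that all degrees are at most three. Draw the network along segments, without crossings, subject to the following conditions.
\begin{itemize}
\item A port wire for direction $i$ wraps around once, from coordinate $b-1$ to $0$ in that direction. Nothing else wraps around.
\item The origin belongs to the hub $(0,0,0)$.
\item Before any wrap-around, each wire has a long straight stretch in direction $+e_2$, or $-e_2$ for a bridge. This stretch is at distance more than $3m$ from the faces and from all drawn segments not in line with it. Ties and test loops have a segment in direction $1$ after this stretch.
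\end{itemize}
Such a drawing exists because $d\ge3$: take disjoint axis-parallel polygonal arcs with rational corners in the real torus, and scale them up. One can be found by exhaustive search.

On each straight stretch, replace some segments by \emph{gadgets}, keeping an ordinary segment of the stretch before and after each gadget. A gadget is a path with the same ends as the segment, given here by its sequence of steps.
\begin{itemize}
\item For each successive letter $f_j$ of the wire, use $\;e_2^{\,j}\;e_3\;e_2^{\,m-j}\;(-e_3)$.
\item For a bridge, use $\;(\epsilon e_1)^m\,(-e_2)^m\;e_3\;(-\epsilon e_1)^m\,(-e_3)$, where $\epsilon=1$ for the main bridge and $\epsilon=-1$ for the others.
\end{itemize}
The cell just before the step $e_3$ of a bridge is its \emph{split cell}. Write $\gamma$ for the split cell of the main bridge.

Finally, add the cell $g+e_1$ whenever $g$ is a node of the original drawing, lies on a segment in direction $3$, or is the cell just after the step $e_3$ of a letter gadget. The resulting set is $G$.

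The bridges and ties make $G$ connected without using the wrap-around. Its ports are the adjacencies where port wires wrap around, and there are some in every direction. Hence its bounding box is the whole cube, and $G^\infty$ is connected.

\subsection{Territories and potentials}

A \emph{station} is a cell of $G$ with a neighbor in $G$ in a direction other than $2$ and $3$. Every other cell lies on a \emph{run}, a straight path in direction $2$ with a station at one end or both.

Cut each tie and test loop in the middle of the segment in direction $1$ provided above. Port wires are already cut by the faces. At a split cell $s$, assign $(s,*)$ to the head of the bridge, and the vertices $(s,j)$ with $j\in\Z/m$ to its tail. No edge of $G\otimes\Omega$ crosses this last cut, since the only neighbors of $s$ are $s+e_2$ and $s+e_3$.

This divides $G\times\Omega$ into \emph{territories}, one for each hub. The \emph{class} of a vertex is the class of that hub. Each territory is connected in $G\otimes\Omega$. Indeed, all vertices over a station have a common neighbor in the territory. Over a run, each $(g,j)$ is joined along the run to its station, and $(g,*)$ is adjacent to $(g-e_2,-1)$ unless $g$ is split. Steps in direction $3$ use the link $*\to*$.

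Define a \emph{potential} $\eta:G\times\Omega\to F$. Over a station, it is the element spelled between the hub of its territory and the station. If $g=x+ne_2$, $n\in\Z$, lies on a run from a station $x$ of potential $v$, put
\begin{equation}\label{eq:pot}
\eta(g,j)=v\,\varphi(j-n)^{-1}\varphi(j),\qquad \eta(g,*)=\eta(g,0).
\end{equation}
Along each uncut edge, taken in the positive direction, the potential is multiplied on the right by the label of the link. This is clear along a run and between stations, so only the far ends of runs need checking. For $n=\pm m$, formula \eqref{eq:pot} gives $v$, as required for ordinary segments and bridges. In the gadget for $f_j$, the potential at $*$ is $v\varphi(-j)^{-1}=v$ at the end of the first run, and $v\varphi(j)^{-1}=vf_j$ at the end of the second.

We record three consequences. The potential is $1$ over the origin and over split cells. Each element $\eta(g,\nu)^{-1}\eta(g,\nu')$ has length at most $4$. Because of the dead-end wires, every territory has the same set of potentials,
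\[ V=\{v\,\varphi(j)^{-1}\varphi(j') : |v|\le R,\ j,j'\in\Z/m\}. \]

If $(g,\nu)$ has class $(\omega,c)$, define $\delta:G\times\tilde A_k\to\tilde A_{k+1}$ by
\begin{equation}\label{eq:delta}
\delta\bigl(g,(\nu,w)\bigr)=(\omega,cu),\qquad\text{where } u=w\,\eta(g,\nu)^{-1}.
\end{equation}

\begin{lemma}\label{lem:delta}
Let $a\to_i a'$ be a link of $\tilde A_k$.
\begin{enumerate}[label=(\alph*)]
\item If $g,g+e_i\in G$, then $\delta(g,a)=\delta(g+e_i,a')$, except at the cut of a test loop. There the two values are $(\omega,cu)$ and $(\omega,c(ut))$ for some $u$.
\item If $(g,g')$ is a port in direction $i$, then $\delta(g,a)\to_i\delta(g',a')$. Every link of $\tilde A_{k+1}$ arises in this way from a port wire with $h=0$, and also from one with $h=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along an uncut edge, $w$ and $\eta$ are multiplied by the same label, so $u$ does not change. The potentials on the two sides of a cut are $1$ and $1$ for a tie, and $t$ and $1$ for a test loop. This proves (a).

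For (b), let the port wire run from $(\omega,c,h)$ to $(\omega',cf,h)$. Write $a=(\nu,w)$ and $a'=(\nu',wf')$, where $f'$ is the label of $\nu\to_i\nu'$. Then
\[ \eta(g,\nu)f'=f|_c\qquad\text{and}\qquad\eta(g',\nu')=1. \]
For $i\ne2$ this holds because both cells are stations and $f'=1$. For $i=2$ it is \eqref{eq:pot} with $n=m-1$. So the two values of $\delta$ are $(\omega,cu)$ and $(\omega',(cf)(u\,f|_c))=(\omega',(cu)f)$. As $w$ varies, $u$ takes every value.
\end{proof}

\section{A Non-Trivial Element Gives a Self-Assembled DSSF}\label{sec:pos}

Define an equivalence $\approx$ on each $\Sigma^k$ by induction, starting from the one-element set $\Sigma^0$. On $\Sigma^{k+1}$ it is generated by
\begin{enumerate}[label=(E\arabic*)]
\item $cu\approx c(ut)$;
\item $cu\approx cu'$ whenever $uv\approx u'v$ for some $v\in V$.
\end{enumerate}
Let $A_k=\Omega\times(\Sigma^k/{\approx})$, with the images of the links of $\tilde A_k$ as links. By (E2), formula \eqref{eq:delta} induces a map $\delta:G\times A_k\to A_{k+1}$.

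\begin{lemma}\label{lem:halves}
For $a\in A_{k+1}$, the subgraph $H_a$ of $G\otimes A_k$ induced by $\delta^{-1}(a)$ is connected. Its vertices split into two connected halves $H_{a,0}$ and $H_{a,1}$. For every link $a\to_i a'$ and each $h$, an edge joins $H_{a,h}$ to $H_{a',h}+be_i$. Moreover, $A_k$ has a realization in $G^k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Equivalent words have the same first letter. Let $a=(\omega,[cu_0])$, and let $T$ be the territory of the hub $(\omega,c,h)$. For $u\in\Sigma^k$, the set
\[ T_u=\bigl\{\bigl(g,(\nu,[u\,\eta(g,\nu)])\bigr):(g,\nu)\in T\bigr\} \]
is connected in $G\otimes A_k$. Let $H_{a,h}$ be the union of the $T_u$ with $cu\approx cu_0$. The cut of the test loop joins $T_u$ to $T_{ut}$. If $uv\approx u'v$ with $v\in V$, then $T_u$ and $T_{u'}$ share a vertex, because $v$ is a potential in $T$. So $H_{a,h}$ is connected. The tie joins the two halves, and Lemma~\ref{lem:delta}(b) gives the edges for the links.

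The pieces of $A_1$ are the classes. They are realized in $G$ by the sets $P_a=\{g:(g,0)\text{ has class }a\}$. Given a realization $(P_{a'})$ of $A_k$, what we have just proved shows that the sets $\bigcup_{(g,a')\in H_a}(b^kg+P_{a'})$ realize $A_{k+1}$.
\end{proof}

Call two words of the same length \emph{siblings} if they differ at most in their last letter. The next lemma is the reason for adding $\rho$.

\begin{lemma}\label{lem:collapse}
If $t$ is not trivial, there is $N\ge1$ such that any two siblings of length $N+1$ are equivalent.
\end{lemma}
\begin{proof}
A shortest word moved by $t$ is moved to a sibling. By (E1) there are distinct siblings $y\approx y'$, say of length $n$.

For a word $u$, let $V(u)$ be the set of $v\in F$ such that $wv\approx w'v$ implies $uw\approx uw'$ for all words $w,w'$. For the empty word, this set contains $1$. We claim that
\[ v\in V(u)\text{ and }v'\in V\quad\Longrightarrow\quad v|_c\,v'\in V(uc). \]
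Indeed, if $w\,v|_c\,v'\approx w'\,v|_c\,v'$, then (E2) gives $(cw)v\approx(cw')v$, and hence $ucw\approx ucw'$.

Now $\rho^{pi}|_c=\rho^{(p+1)i}$, and $V$ contains $\rho^0,\dots,\rho^{p+1}$. So if $V(u)$ contains $\rho^0,\dots,\rho^M$, then $V(uc)$ contains $\rho^i$ for all $i$ from $0$ to $(p+1)(\lfloor M/p\rfloor+1)$, which exceeds $M$. By induction, $\rho^i\in V(u)$ for $0\le i\le|u|$.

For every $u$ of length $p^n$ we thus have $u(y\rho^{-i})\approx u(y'\rho^{-i})$ for $0\le i<p^n$. Recall that $\rho$ is a single cycle on each $\Sigma^k$. So $y'=y\rho^s$, where $s$ is divisible by $p^{n-1}$ but not by $p^n$, and we get $uw\approx u(w\rho^s)$ for all $w\in\Sigma^n$. As $p$ is prime, the orbits of $\rho^s$ on $\Sigma^n$ are the full sets of siblings. Take $N=p^n+n-1$.
\end{proof}

\begin{lemma}\label{lem:yes}
If $t$ is not trivial, then $G$ has a two-lane decomposition.
\end{lemma}
\begin{proof}
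The relation $\approx$ has two properties. It is preserved by deleting the last letter. Also, if $w\approx w'$, then for each letter $x$ there is a letter $x'$ with $wx\approx w'x'$. Both follow by induction on the length, by checking (E1) and (E2) in both directions, because elements of $F$ act bijectively and commute with deleting the last letter.

With Lemma~\ref{lem:collapse}, these properties show that deleting the last letter is a bijection $A_{N+1}\to A_N$. It maps the links onto the links, since this is so for $\tilde A_{N+1}\to\tilde A_N$. Identify the two link systems and call them $A$, so that $\delta$ maps $G\times A$ to $A$.

Lemma~\ref{lem:halves} gives a realization and (L1). Choosing one channel in each half gives (L2), and one path in each half gives (L3). Finally, $\delta(0,\cdot)$ replaces the $\Omega$-coordinate by $0$, prepends the letter $0$ and deletes the last letter. Its $N$th iterate is constant, which is (L4).
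\end{proof}

\section{A Trivial Element Prevents Strict Self-Assembly}\label{sec:neg}

In this section $t$ is trivial, so Lemma~\ref{lem:delta}(a) has no exception.

\subsection{A region with isolated exits}

Give each cell $z\in G^\infty$ a sheet $a_k(z)\in\tilde A_k$ at each level $k$. The sheet $a_0(z)$ has $\Omega$-coordinate $0$ and the empty word, and $a_{k+1}(z)=\delta(z_k,a_k(z))$. The \emph{class of $z$ at level} $k\ge1$ consists of the $\Omega$-coordinate and first letter of $a_k(z)$. The class at level $k+1$ depends only on $z_k$ and on whether the $\Omega$-coordinate at level $k$ is $*$.

Two sheets of the same depth are \emph{$j$-close} if they agree except possibly in their last $j$ letters. By \eqref{eq:delta}, we have:
\begin{quote}
$(\dagger)$ Two sheets with the same $\Omega$-coordinate are $j$-close if and only if their images under $\delta(g,\cdot)$ are. These images again have the same $\Omega$-coordinate.
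\end{quote}
For $j\ge1$, let $S_j$ be the set of cells $z$ such that $a_k(z)$ is $j$-close to $a_k(0)=(0,0^k)$ for all large $k$. By $(\dagger)$, the set $S_j$ contains $G^j$. Also by $(\dagger)$, it misses every $j$-block of $G^{j+1}$ whose digit $z_j$ is a station of class $(0,1)$.

An edge $\{z,z+e_3\}$ of $G^\infty$ is \emph{thin} if $z_0$ is a split cell. Its \emph{level} is the least $\ell$ with $z_\ell\ne\gamma$.

\begin{lemma}\label{lem:thin}
\begin{enumerate}[label=(\alph*)]
\item If an edge inside a $k$-block is not thin, its ends have the same sheet at level $k$.
\item Consider a thin edge $\{z,z+e_3\}$ of level $\ell$. If $z_\ell$ is not split, its ends have the same sheets from level $\ell+1$ on. If $z_\ell$ is split, their classes at level $\ell+1$ are the two ends of that bridge, and from level $\ell+2$ on their sheets are $(\ell+1)$-close and their classes equal.
\end{enumerate}
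\end{lemma}
\begin{proof}
(a) Let the ends be $z$ and $z'=z+e_i$, and let $k'<k$ be the highest index at which their digits differ. The digits at $k'$ are adjacent in $G$, and each lower pair of digits is a port.

If $k'=0$, the edge is not thin, so $(z_0,0)$ and $(z'_0,0)$ have the same class. If $k'>0$, then $a_1(z)$ and $a_1(z')$ are the classes at the ends of a port wire, so they are linked. By Lemma~\ref{lem:delta}(b) the sheets stay linked up to level $k'$. By Lemma~\ref{lem:delta}(a) they are equal from level $k'+1$ on.

(b) If $\ell\ge1$, the sheets at level $\ell$ are $(0,0^\ell)$ and $(*,0^\ell)$. If $z_\ell$ is not split, then $(z_\ell,0)$ and $(z_\ell,*)$ have the same class and potential, so the next sheets are equal.

If $z_\ell$ is split, which includes the case $\ell=0$, the classes at level $\ell+1$ are the ends of its bridge. That bridge is not the main one, so both or neither of the $\Omega$-coordinates are $*$. The classes therefore agree at level $\ell+2$, and $(\dagger)$ applies.
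\end{proof}

An \emph{exit} of $S_j$ is an edge of $G^\infty$ with its \emph{inner} end in $S_j$ and its \emph{outer} end outside. By Lemma~\ref{lem:thin}, an exit $\{z,z+e_3\}$ is thin, its level $\ell$ is at least $j$, and $z_\ell$ is split. In particular, a $j$-block contains at most one exit, and it contains none if its digit $z_j$ is not split.

We now describe what lies behind an exit. Let $J=\{0,e_2,2e_2,\dots,me_2,e_3\}$. For a split cell $s$, the set $s+J$ is the middle of its bridge gadget. It lies away from the faces, and its only neighbors in $G$ are
\begin{equation}\label{eq:arms}
s+me_2-\epsilon e_1\qquad\text{and}\qquad s+e_3-\epsilon e_1.
\end{equation}
For $1\le k\le\ell$, let $E_k$ consist of the cells $y$ in the $(k+1)$-block of the exit with $y_k\in z_k+J$. These cells fall into two classes at level $k+1$, and the exit has one end in each. Let $D_k$ be the part containing the outer end.

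The division of $E_k$ depends only on $y_k-z_k$ and on the lower digits of $y$. Hence, in coordinates centered at the inner end, $D_k$ depends only on $k$ and on whether the exit points along $e_3$ or $-e_3$.

\begin{lemma}\label{lem:exit}
For an exit of $S_j$ of level $\ell$:
\begin{enumerate}[label=(\alph*)]
\item $D_1\subseteq\dots\subseteq D_\ell$, and $D_\ell$ is disjoint from $S_j$.
\item Apart from the inner end, every cell of $G^\infty\setminus D_k$ adjacent to $D_k$ has first coordinate below the range of $E_k$ if $k<\ell$, and above that range if $k=\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cell of $D_k$ shares its $(k+1)$-block and its class at level $k+1$ with the outer end. So it shares its class at level $k+2$ as well, which gives the inclusions.

Let $y\in D_\ell$. At level $\ell+1$, the classes of $y$ and of the inner end have far letters, and both or neither of their $\Omega$-coordinates are $*$. At level $\ell+2$ they therefore have the same class. The second letters of their words at that level differ by \eqref{eq:delta}, because $\eta(g,\nu)^{-1}\eta(g,\nu')$ has length at most $4$. These letters are followed by $\ell\ge j$ others, so the sheets are not $j$-close. By $(\dagger)$ they never become so, and $y\notin S_j$.

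(b) By Lemma~\ref{lem:thin}, an edge between the two parts of $E_k$ is thin, has level at least $k$, and has a split digit at index $k$. The exit is the only such edge. Neighbors outside $E_k$ lie in the $k$-blocks given by \eqref{eq:arms} with $s=z_k$. We have $\epsilon=1$ if $k<\ell$, and $\epsilon=-1$ if $k=\ell$.
\end{proof}

\subsection{Growth from an exit is bounded}

\begin{lemma}\label{lem:no}
If $t$ is trivial, no TAS strictly self-assembles $G^\infty$.
\end{lemma}
\begin{proof}
Suppose that one does. For each $j$ so large that $G^j$ contains the seed, choose a producible assembly $\alpha_j$ inside $S_j$ to which no tile can attach within $S_j$.

Call an exit of $S_j$ \emph{active} if $\alpha_j$ occupies its inner end. Its \emph{type} consists of its direction and the glue facing its outer end. There are finitely many types. A \emph{sprout} of a type is a finite sequence of attachments which starts from a single tile bearing only that glue, on that face. We think of this tile as placed at the inner end.

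We claim that if a type occurs at two levels $\ell<\ell'$, possibly for different $j$, then its sprouts attach tiles only in $D_\ell$. Otherwise, stop a sprout at its first attachment outside $D_\ell$. This is at a cell adjacent to $D_\ell$ and different from the inner end. Apply Lemma~\ref{lem:exit}(b) with $k=\ell$ to both exits. The two conclusions are incompatible, so at one of the exits this cell is outside $G^\infty$. By Lemma~\ref{lem:exit}(a), the set $D_\ell$ is unoccupied in the corresponding $\alpha_j$. The sprout can therefore grow there, and it places a tile outside $G^\infty$. This contradiction proves the claim.

Choose $k$ so that every type which occurs at all occurs at some level at most $k$. Take $j>k$ large enough for $\alpha_j$ to be defined. All exits of $S_j$ have level greater than $k$. By the claim, the sprouts of each active exit stay in its set $D_k$. This set and its neighbors lie in the $j$-block of the exit, which contains no other exit.

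Extend $\alpha_j$ to a terminal assembly. We show by induction that each new tile continues a sprout of an active exit. The tiles added so far touch $S_j$ only at occupied inner ends, so by the choice of $\alpha_j$ the new tile is not in $S_j$. Each of its occupied neighbors is then an inner end or a tile of a sprout. All of these belong to the one exit in its $j$-block, so the new tile continues the sprout of that exit.

The terminal assembly thus lies in the union of $S_j$ and the $j$-blocks containing exits. It misses every $j$-block of $G^{j+1}$ whose digit $z_j$ is a station of class $(0,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Section~\ref{sec:gen} computes from a recursion and an element $t$ a connected generator $G\subset\N^d$, with a cubical bounding box and with $G^\infty$ connected. If $t$ is not trivial, the first case holds by Lemma~\ref{lem:yes} and Theorem~\ref{thm:lanes}. If $t$ is trivial, the second holds by Lemma~\ref{lem:no}. An algorithm distinguishing the cases would contradict Theorem~\ref{thm:bm}.
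\end{proof}

\section{Open Questions}

The main remaining problem is the plane. Theorem~\ref{thm:plane} shows that bandwidth is not the right criterion there. Our reduction does not apply either, since its wires must pass over one another. Is strict self-assembly of planar DSSFs decidable?

In higher dimensions, a two-lane decomposition is a finite certificate of self-assembly. For the generators of Section~\ref{sec:gen}, one exists exactly when the fractal self-assembles. We do not know whether some notion of finite certificate works for all generators. In other words, is the set of generators in $\N^3$ whose fractals strictly self-assemble recursively enumerable?

\end{document}
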